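\documentclass[pra,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Bragg spectroscopy of a trapped Bose-Einstein condensate beyond linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the nonlinear Bragg spectrum of a trapped condensate from the
Gross-Pitaevskii equation, with error bounds. For any trap, stationary state
and laser intensity, we prove that the momentum transfer is a density average
of the response of a uniform gas, up to an error proportional to the momentum
width of the condensate. We express the uniform response by one elliptic
function, which becomes exact at large wave vector for any intensity, and for
long weak pulses at any wave vector. For a Thomas-Fermi condensate and a long
pulse of amplitude $V$ and duration $T$, the spectral response function tends
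to the local density structure factor multiplied by a universal saturation
function. The argument of this function is proportional to $V^2T^3$ and does
not contain the density or the scattering length. Linear response can therefore
fail while the scattered fraction tends to zero, and the signal then grows as
$V^{4/3}$ instead of $V^2$. We also obtain in closed form the leading reduction
of the meanfield shift with intensity, an effect previously seen in simulations.
\end{abstract}

\maketitle

\section{Introduction}

Since the MIT experiments of 1999 \cite{Stenger,Stamper}, Bragg spectroscopy has
been a standard probe of the excitations of a condensate. A moving optical
grating of amplitude $\hbar V$, wave vector $\mathbf q$ and frequency $\omega$
acts for a time $T$, and the momentum left in the cloud is recorded. The spectra
are interpreted with linear response theory \cite{Zambelli,Brunello}, although
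10--25\% of the atoms are often scattered \cite{Stenger,Steinhauer,Lopes}. Our
aim is to calculate the spectrum without assuming that the response is linear,
and to bound the error of the calculation.

We build on the analysis of Blakie, Ballagh and Gardiner (BBG) \cite{BBG}. They
showed that the Gross-Pitaevskii equation reproduces the mean linear response of
the Bogoliubov field theory, and that the observable is a \emph{spectral
response function} $R(\mathbf q,\omega)$ distinct from the dynamic structure
factor. They also proposed a \emph{quasi-homogeneous} formula $R_{QH}$, in which
the linear response of a uniform gas is averaged over the density, and tested it
against simulations. At higher intensity their simulations showed a reduced
meanfield shift. Band and Sokuler \cite{Band} found numerically that the
perturbative local density description then breaks down, and Tozzo and Dalfovo
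\cite{Tozzo} found downward shifts and distorted peaks. Analytic treatments of
strong pulses keep two momentum states \cite{BB,WuNiu,Katz}, which is
appropriate at large $q$. The resulting equations are those of the nonlinear
dimer, whose solution by elliptic functions is well known \cite{Kenkre,Raghavan}.
We know of no earlier formula for the nonlinear spectrum of a trapped condensate
that extends to the phonon regime or carries an error bound.

In section \ref{sec:theory} we reduce the trapped problem, at arbitrary
intensity, to a uniform one. The error is bounded by the momentum width of the
condensate, and $R_{QH}$ follows as the weak pulse limit. In section
\ref{sec:hom} we solve the uniform problem in two regimes, which turn out to
share one line shape. In section \ref{sec:shift} we use that line shape to
calculate the dependence of the shift on intensity.

In section \ref{sec:long} we combine these results for a long pulse and a
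Thomas-Fermi condensate. We prove that
\begin{equation}\label{main}
R(\mathbf q,\omega)\to I_q(\omega)\,\Phi(\Lambda),\qquad
\Lambda=V^2T^3\,\frac{(\omega^2-\omega_q^2)(3\omega^2+\omega_q^2)}{16\,\omega^3}.
\end{equation}
Here $\omega_q$ is the recoil frequency, $I_q$ is the local density
approximation to the dynamic structure factor \cite{Stenger,Zambelli}, and
$\Phi$ is a universal function which we determine. Linear theory corresponds to
$\Phi(0)=1$. The precise statement, with its error bound, is
Eq.~(\ref{resultC}).

\section{Bragg scattering theory at arbitrary intensity}\label{sec:theory}

In this section we compare the evolution of the trapped condensate with that of
a family of uniform condensates, one for each value of the density.

\subsection{Gross-Pitaevskii equation and observable}

We use the zero temperature meanfield description of Ref.~\cite{BB}. The unit of
frequency is the chemical potential $\mu$ and the unit of length is the healing
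length $\sqrt{\hbar/2m\mu}$, so that $\omega_q=q^2$. We scale $\Psi$ so that
$|\Psi|^2$ is the local meanfield frequency. For $0<t<T$,
\begin{equation}\label{GP}
i\partial_t\Psi=\left[-\nabla^2+V_T-1+|\Psi|^2+W\right]\Psi,\qquad
W=V\cos(qz-\omega t).
\end{equation}
The trap may be any potential $V_T\ge0$, with or without hard walls, in up to
three dimensions. The initial state $\psi_0$ may be any stationary solution of
finite energy for $V=0$, such as a ground state or a vortex. We take $\Psi$ to
be a finite energy solution that conserves the norm and obeys the usual energy
balance; for harmonic traps this is the standard existence theory
\cite{Cazenave}.

Kato's inequality gives $\nabla^2|\psi_0|\ge(|\psi_0|^2-1)|\psi_0|$. Multiplying
by $(|\psi_0|-1)_+$ and integrating shows that $|\psi_0|\le1$. With $\|\cdot\|$
the $L^2$ norm, we define the momentum width and the density average by
\begin{equation}
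\sigma=\frac{\|\nabla\psi_0\|}{\|\psi_0\|},\qquad
\langle g\rangle=\frac{1}{\|\psi_0\|^2}\int d\mathbf r\,|\psi_0|^2\,g(|\psi_0|^2).
\end{equation}
The momentum is $P[\Psi]=\im\int d\mathbf r\,\Psi^*\partial_z\Psi$. The
scattered fraction and the spectral response function of BBG are
\begin{equation}\label{Rdef}
\mathcal P=\frac{P[\Psi(T)]-P[\psi_0]}{q\|\psi_0\|^2},\qquad
R(\mathbf q,\omega)=\frac{2\mathcal P}{\pi V^2T}.
\end{equation}

\subsection{Homogeneous problem}

For $0\le n\le1$ let $u(z,t;n)=\sum_ku_ke^{ikqz}$ solve
\begin{equation}\label{hom}
iu_t=-u_{zz}+n(|u|^2-1)u+Wu,\qquad u(z,0;n)=1 .
\end{equation}
Subscripts $t,z,n$ denote partial derivatives, and an overbar denotes the
average over a period in $z$. The scattered fraction of this uniform gas is
\begin{equation}
p(n)=\sum_kk|u_k(T)|^2 .
\end{equation}
The norm $\overline{|u|^2}=1$ is conserved. So is the energy in the frame of the
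grating, which is initially zero:
\begin{equation}\label{cons}
\sum_k(k^2\omega_q-k\omega)|u_k|^2+\tfrac12n\,\overline{(|u|^2-1)^2}
+\overline{W|u|^2}=0 .
\end{equation}

We measure periodic functions by $\|u\|_*=\sum_k(1+|k|)^3|u_k|$. This norm is
preserved by free evolution and satisfies $\|fg\|_*\le\|f\|_*\|g\|_*$. Equation
(\ref{cons}) bounds $\sum_k|u_k|$ for all time. Since
$\||u|^2u\|_*\le27(\sum_k|u_k|)^2\|u\|_*$, it follows that
\begin{equation}
M=\sup\{\|u\|_*:\ 0\le t\le T,\ 0\le n\le1\}
\end{equation}
is finite. In this section $C$ denotes constants that depend only on $q$ and on
upper bounds for $|\omega|$, $V$ and $M$. The term $(|u|^2-1)u$ vanishes at
$u=1$. Gronwall's inequality, applied to the integral form of Eq.~(\ref{hom})
and of its first two $n$ derivatives, therefore gives
\begin{equation}\label{ubounds}
\|u-1\|_*+\|u_n\|_*+\|u_{nn}\|_*\le Ce^{CT}V .
\end{equation}
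By Eq.~(\ref{hom}), a time derivative can be traded for two $z$ derivatives in
these bounds.

\subsection{Comparison of trapped and homogeneous evolution}

\subsubsection{Trial wavefunction}

We extend $\psi_0$ by zero beyond any walls. Let $\tilde n(\mathbf r)$ be the
convolution of $|\psi_0|^2$ with a fixed smooth probability density supported in
the unit ball. Because $|\psi_0|\le1$, we have $0\le\tilde n\le1$,
$|\nabla\tilde n|\le C$ and $\|\nabla|\psi_0|^2\|\le2\|\nabla\psi_0\|$. Hence
\begin{equation}\label{nbounds}
\|\tilde n-|\psi_0|^2\|+\|\nabla\tilde n\|+\|\nabla^2\tilde n\|\le C\|\nabla\psi_0\| .
\end{equation}
This smoothing removes the need for any regularity of the trap. We take as trial
wavefunction
\begin{equation}
\Psi_a=\psi_0U,\qquad U(\mathbf r,t)=u(z,t;\tilde n(\mathbf r)).
\end{equation}
Using the stationary equation for $\psi_0$ and Eq.~(\ref{hom}), we find that
$\Psi_a$ satisfies Eq.~(\ref{GP}) with an extra term on the right,
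\begin{align}
\varrho={}&2\nabla\psi_0\cdot(u_z\hat{\mathbf z}+u_n\nabla\tilde n)
+\psi_0\left(2u_{zn}\partial_z\tilde n+u_{nn}|\nabla\tilde n|^2+u_n\nabla^2\tilde n\right)
\nonumber\\
&+(\tilde n-|\psi_0|^2)(|U|^2-1)\psi_0U .
\end{align}
Each term contains one factor bounded by Eq.~(\ref{ubounds}), and one that is
$\nabla\psi_0$ or is bounded by Eq.~(\ref{nbounds}). Thus
\begin{equation}
\|\varrho\|+\|\partial_t\varrho\|\le B,\qquad B=Ce^{CT}V\|\nabla\psi_0\| .
\end{equation}

\subsubsection{Energy estimate}

We control $w=\Psi-\Psi_a$ by a relative energy, a method familiar from the
hydrodynamic limit of the Gross-Pitaevskii equation \cite{LinZhang}. With
$D=|\Psi|^2-|\Psi_a|^2$,
\begin{equation}\label{weq}
i\partial_tw=\left[-\nabla^2+V_T-1+W+|\Psi_a|^2\right]w+D\Psi-\varrho,\qquad w(0)=0 .
\end{equation}
The right side is $\delta\mathcal E/\delta w^*$, where
\begin{equation}
\mathcal E=\int d\mathbf r\left[|\nabla w|^2+(V_T-1+W+|\Psi_a|^2)|w|^2
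+\tfrac12D^2-2\re(\varrho^*w)\right].
\end{equation}
Only the explicit time dependence contributes to $d\mathcal E/dt$. (The
differentiation is justified by the energy balance, because $\mathcal E$ differs
from the Gross-Pitaevskii energy of $\Psi$ by terms at most linear in $\Psi$.)
We obtain
\begin{align}
\frac{d\mathcal E}{dt}&=\int d\mathbf r\left[(\partial_tW+\partial_t|\Psi_a|^2)|w|^2
+2D\re(w^*\partial_t\Psi_a)-2\re(w^*\partial_t\varrho)\right],\\
\frac{d\|w\|^2}{dt}&=2\im\int d\mathbf r\,w^*(D\Psi_a-\varrho).
\end{align}
The functions $\Psi_a$, $\partial_t\Psi_a$ and $\partial_tW$ are bounded
pointwise by $C$, so both derivatives are at most $C(\|w\|^2+\|D\|^2+B^2)$.
Since $V_T\ge0$,
\begin{equation}
\mathcal F\equiv\mathcal E+(3+V)\|w\|^2+B^2\ge\|\nabla w\|^2+\|w\|^2+\tfrac12\|D\|^2 .
\end{equation}
Therefore $d\mathcal F/dt\le C(\mathcal F+B^2)$ with $\mathcal F(0)=B^2$, and
\begin{equation}\label{wbound}
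\|w\|+\|\nabla w\|\le Ce^{CT}V\|\nabla\psi_0\| .
\end{equation}
No pointwise bound on $\Psi$ has been used, and no constant depends on the size
of the condensate.

\subsubsection{Momentum transfer}

An integration by parts gives
$|P[\Psi]-P[\Psi_a]|\le(\|\Psi\|+\|\Psi_a\|)\|\nabla w\|$. For the trial
wavefunction,
\begin{equation}\label{Pa}
P[\Psi_a]-P[\psi_0]=\int d\mathbf r\left[(|U|^2-1)\im(\psi_0^*\partial_z\psi_0)
+|\psi_0|^2\im(u^*u_n)\,\partial_z\tilde n+|\psi_0|^2\im(u^*u_z)\right].
\end{equation}
At $t=T$ we write $\im(u^*u_z)=qp(n)+h_z$, where $h(z;n)$ is periodic with zero
mean. Then
\begin{equation}\label{hpart}
\int d\mathbf r\,|\psi_0|^2h_z
=-\int d\mathbf r\left[h\,\partial_z|\psi_0|^2+|\psi_0|^2h_n\partial_z\tilde n\right].
\end{equation}
By Eq.~(\ref{ubounds}), $h$, $h_n$, $p$ and $dp/dn$ are at most $Ce^{CT}V$. The
Schwarz inequality and Eq.~(\ref{nbounds}) then bound the first two terms of
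Eq.~(\ref{Pa}), and the integral (\ref{hpart}), by
$Ce^{CT}V\|\psi_0\|\|\nabla\psi_0\|$. The error made in replacing $p(\tilde n)$
by $p(|\psi_0|^2)$ obeys the same bound. Together with Eq.~(\ref{wbound}) this
proves
\begin{equation}\label{resultA}
\boxed{\ \left|\mathcal P-\langle p\rangle\right|\le Ce^{CT}\,\sigma V\ }
\end{equation}
for every trap and stationary state admitted above. The scattered fraction need
not be small.

The linear theory is a special case. We define the Bogoliubov frequency and the
static structure factor
\begin{equation}
\epsilon=\sqrt{\omega_q^2+2n\omega_q},\qquad s=\omega_q/\epsilon .
\end{equation}
The function $p$ is smooth in $V$. It is also even, since a shift by half a
period reverses the sign of $V$. Its quadratic term is the Bogoliubov result
\cite{BBG}, so at fixed $T$
\begin{equation}
R=\big\langle s\,[F(\epsilon-\omega)-F(\epsilon+\omega)]\big\rangle+O(V^2+\sigma/V),
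\qquad F(\omega)=\frac{2\sin^2(\omega T/2)}{\pi T\omega^2}.
\end{equation}
The average is $R_{QH}$, evaluated with the true density distribution. It is
thus asymptotically exact for $\sigma\ll V\ll1$.

\section{Homogeneous spectral response}\label{sec:hom}

We now evaluate $p(n)$. We first define a line shape, and then show that it is
the solution of Eq.~(\ref{hom}) in two different limits.

\subsection{Elliptic line shape}

Let $G(\tau;y,\Lambda,\vartheta)$ be the solution of
\begin{equation}\label{Geq}
G''+(y^2+\vartheta)G=2-\tfrac32y\Lambda G^2-\tfrac12\Lambda^2G^3,\qquad G(0)=G'(0)=0 .
\end{equation}
It has the first integral
\begin{equation}\label{Gint}
G'^2=4G-\vartheta G^2-G^2\left(y+\tfrac12\Lambda G\right)^2 .
\end{equation}
Taking $1/G$ as the variable reduces this to the Weierstrass equation. With
$\Gamma=y^2+\vartheta$,
\begin{equation}
G=\frac{1}{\wp(\tau;g_2,g_3)+\Gamma/12},\qquad
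g_2=\frac{\Gamma^2}{12}+y\Lambda,\qquad
g_3=\frac{\Gamma^3}{216}+\frac{y\Lambda\Gamma}{12}+\frac{\Lambda^2}{4}.
\end{equation}
The line shape is
\begin{equation}\label{pstar}
p_\star(n)=\tfrac14\vartheta\,G(1;y,\Lambda,\vartheta),
\end{equation}
with the parameters
\begin{equation}\label{params}
y=(\omega-\epsilon)T,\qquad \vartheta=sV^2T^2,\qquad
\Lambda=\tfrac14\kappa sV^2T^3,\qquad \kappa=\tfrac12n(3+s^2).
\end{equation}
For $\Lambda=0$ it is the Rabi line shape. In terms of
$\delta=\omega-\epsilon$, Eq.~(\ref{Gint}) reads
\begin{equation}\label{pint}
\dot p_\star^{\,2}=sV^2p_\star(1-p_\star)-p_\star^2\left(\delta+\tfrac12\kappa p_\star\right)^2 .
\end{equation}
We show in the Appendix that, for $0\le\tau\le1$ and bounded $\Lambda$ and
$\vartheta\ge0$,
\begin{equation}\label{Gbounds}
0\le G\le\frac{C}{(1+|y|)^2},\qquad
|\partial_\vartheta G|\le\frac{C}{(1+|y|)^3},\qquad
|\partial_\Lambda G|\le\frac{C}{(1+|y|)^4}.
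\end{equation}

\subsection{Free particle regime}

Let $q\to\infty$ with $V$, $T$ and $\Delta=\omega-\omega_q$ bounded. For every
integer $k$ we have $k(k-1)\ge0$ and $|k|\le1+k(k-1)$. Equation (\ref{cons})
therefore gives
\begin{equation}
\sum_kk(k-1)|u_k|^2\le\frac{|\Delta|+V}{\omega_q-|\Delta|}.
\end{equation}
The modes with $k\ne0,1$ thus contribute $O(q^{-2})$ to $p$. By the Schwarz
inequality they contribute $O(q^{-1})$ to $u$ at every point.

The amplitudes $v_0=u_0$ and $v_1=u_1e^{i\omega t}$ consequently obey the
two-state equations up to terms $O(q^{-1})$. By Gronwall's inequality they stay
within $O(q^{-1})$ of the two-state solution. For that solution, with
$J=|v_1|^2=1-|v_0|^2$,
\begin{equation}
-\Delta J+nJ(1-J)+V\re(v_0^*v_1)=0,\qquad \dot J^2=V^2[\im(v_0^*v_1)]^2 .
\end{equation}
Eliminating the relative phase gives Eq.~(\ref{pint}) with $s=1$, $\kappa=2n$
and $\delta=\Delta-n$, which is the familiar dimer equation
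\cite{Kenkre,Raghavan}. The parameters (\ref{params}) take these values up to
$O(q^{-2})$. Hence
\begin{equation}\label{resultB1}
p=p_\star+O(1/q),
\end{equation}
uniformly for $0\le n\le1$ and at any intensity.

\subsection{Long pulses at arbitrary $q$}\label{sec:nf}

We now fix any $q>0$, and take $\omega\ge0$, $T$ large and $V^2T^3\le\lambda_0$.
In this subsection constants depend only on $q$ and $\lambda_0$. Two states no
longer suffice, because the excited quasiparticle couples to its second harmonic.

\subsubsection{Bogoliubov Hamiltonian}

We remove the condensate mode and apply a normal form transformation, as done
for the undriven equation by Faou, Gauckler and Lubich \cite{FGL}. Write
$u=e^{i\theta}(\sqrt{1-\nu}+\phi)$, with $\overline\phi=0$ and
$\nu=\overline{|\phi|^2}$. The phase $\theta$ is conjugate to the conserved
norm. While $\nu<1$, the coefficients $\phi_k$ obey
$i\dot\phi_k=\partial H/\partial\phi_k^*$, where
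\begin{equation}
H=\overline{|u_z|^2+\tfrac12n(|u|^2-1)^2+W|u|^2}.
\end{equation}
With $\phi=X+iY$, the undriven terms of second, third and fourth order are
\begin{equation}
H_2=\overline{|\phi_z|^2+2nX^2},\qquad H_3=2n\overline{X|\phi|^2},\qquad
H_4=\tfrac12n\left(\overline{|\phi|^4}-\nu^2-4\nu\overline{X^2}\right).
\end{equation}
The Bogoliubov transformation $\phi_k=\alpha_kb_k+\beta_kb_{-k}^*$ has bounded
coefficients, with $\alpha_1\pm\beta_1=s^{\pm1/2}$. It gives
\begin{equation}
H_2=\sum_{k\ne0}\epsilon_k|b_k|^2,\qquad
\epsilon_k=|k|\sqrt{k^2\omega_q^2+2n\omega_q},\qquad p=\sum_kk|b_k|^2 .
\end{equation}
The part of the drive that is linear in $b$ is
$V\sqrt s\,\re[(b_1+b_{-1}^*)e^{i\omega t}]$.

The monomials in $H_3$ oscillate at the frequencies
$\epsilon_j+\epsilon_l+\epsilon_{j+l}$ and
$\epsilon_{j+l}-\epsilon_j-\epsilon_l$, with $j$, $l$ and $j+l$ nonzero. These
are bounded away from zero, uniformly in $n$. Indeed, for $j,l>0$, the function
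$\epsilon_k/k$ is increasing and convex, so
$\epsilon_{j+l}-\epsilon_j-\epsilon_l\ge\epsilon_2/2-\epsilon_1$. For $j$ and
$l$ of opposite sign, $\epsilon_j+\epsilon_l-\epsilon_{j+l}\ge\epsilon_1$.

Dividing each monomial by $i$ times its frequency therefore gives a cubic
generator with bounded coefficients. Its flow for unit time, taken in the
direction that cancels $H_3$, is a canonical transformation on a small ball in
the norm $\|\cdot\|_*$. A second such transformation removes the three quartic
monomials $b_3^*b_1^3$, $b_{-1}b_1^*b_1^2$, $b_{-3}b_1^3$ and their conjugates.
Their frequencies $\epsilon_3-3\epsilon_1$, $2\epsilon_1$ and
$\epsilon_3+3\epsilon_1$ are also bounded away from zero.

Both generators are translation invariant. The new amplitudes $c=b+O(\|b\|_*^2)$
thus still satisfy $p=\sum_kk|c_k|^2$. The nonlinear terms contain no
derivatives, so the equation of motion is
\begin{equation}\label{ceq}
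i\dot c_k=\epsilon_kc_k+\frac{\partial Z}{\partial c_k^*}
+\tfrac12V\sqrt s\left(\delta_{k,1}e^{-i\omega t}+\delta_{k,-1}e^{i\omega t}\right)+r_k,
\qquad \|r\|_*\le C\left(\|c\|_*^4+V\|c\|_*\right).
\end{equation}
Here $Z$ is quartic with bounded coefficients. By translation invariance, and
because of the terms we removed, $Z$ does not drive any other mode when only
$c_1$ is nonzero. In that case $Z=-\frac12\kappa|c_1|^4$ for some real $\kappa$.

\subsubsection{Nonlinear frequency shift}

To find $\kappa$, put $b_1=\sqrt J$ with all other amplitudes zero. Then
$X=\sqrt{Js}\cos qz$ and $Y=\sqrt{J/s}\sin qz$, and
\begin{equation}\label{H4}
H_4=nJ^2\left[\tfrac1{16}(s-s^{-1})^2-\tfrac12(1+s^2)\right].
\end{equation}
The terms of $H_3$ that are quadratic in this mode have the form
$g_+b_2^*b_1^2+g_-b_{-2}b_1^2+\mathrm{c.c.}$ Their removal contributes
\begin{equation}
-\frac{|g_+|^2J^2}{\epsilon_2-2\epsilon}-\frac{|g_-|^2J^2}{\epsilon_2+2\epsilon}
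\end{equation}
to $Z$. This is the stationary value, with respect to $b_{\pm2}$, of those terms
plus the second harmonic part of $H_2-\epsilon p$. Adding $X_2\cos2qz$ to $X$
and $Y_2\sin2qz$ to $Y$ (the other two quadratures are not driven), the function
to be made stationary is
\begin{equation}
(2\omega_q+n)X_2^2+2\omega_qY_2^2-2\epsilon X_2Y_2
+nJ\left[\tfrac12(3s-s^{-1})X_2+Y_2\right].
\end{equation}
The quadratic form has determinant $3\omega_q^2$. Using $\epsilon=\omega_q/s$
and $2n=\omega_q(s^{-2}-1)$, we find the stationary value
\begin{equation}
-\frac{n^2J^2(1+3s^2)}{8\omega_q}=-\frac{nJ^2}{16}\left(2+s^{-2}-3s^2\right).
\end{equation}
Adding Eq.~(\ref{H4}) gives $Z=-\frac14n(3+s^2)J^2$, so $\kappa$ has the value
in Eq.~(\ref{params}). This coefficient describes the small amplitude limit of
the periodic waves found by Tsuzuki \cite{Tsuzuki}.

\subsubsection{Driven evolution}

We compare $c$ with a vector $c^a$ that has two nonzero entries. The first is
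$c^a_1=a(t)e^{-i\omega t}$, where $a$ obeys the resonant Duffing equation
\cite{Landau}
\begin{equation}\label{Duff}
i\dot a=-(\delta+\kappa|a|^2)a+\tfrac12V\sqrt s,\qquad a(0)=0 .
\end{equation}
The second, $c^a_{-1}$, is the linear response to the counter-rotating drive,
and $|c^a_{-1}|\le CV$.

Equation (\ref{Duff}) conserves $\delta|a|^2+\frac12\kappa|a|^4-V\sqrt s\re a=0$,
and it gives $d|a|^2/dt=-V\sqrt s\im a$. Hence
$|a|^2=\frac14\vartheta\,G(t/T;y,\Lambda,0)$. Let $A=V+\sup_{t\le T}|a|$. By
Eq.~(\ref{Gbounds}),
\begin{equation}\label{Abound}
A\le\frac{CVT}{1+|y|}+V,\qquad\text{so that}\qquad
A^2T\le C,\qquad A+VT\le CT^{-1/2}.
\end{equation}
As long as $E(t)=\|c-c^a\|_*$ is at most $A$, Eq.~(\ref{ceq}) gives
\begin{equation}
E(t)\le C\int_0^tdt'\left[A^2\big(E(t')+V\big)+A^4+VA\right].
\end{equation}
Gronwall's inequality and Eq.~(\ref{Abound}) then give $E\le CAT^{-1/2}$. For
large $T$ this is less than $A$, so by continuity the estimate holds for the
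whole pulse. It also shows that $c$ stays in the small ball on which the
transformations are defined, and that $M\le2$.

It follows that $|p-|a(T)|^2|\le C(A^2T^{-1/2}+V^2)$. Since
$\vartheta\le\lambda_0/T$, Eq.~(\ref{Gbounds}) lets us restore the last argument
of $G$ within the same error. We have proved that, for $T\ge T_0(q,\lambda_0)$,
\begin{equation}\label{resultB2}
\boxed{\ |p-p_\star|\le CV^2\left[\frac{T^{3/2}}{1+y^2}+1\right]\ }
\end{equation}
uniformly for $0\le n\le1$ and $\omega\ge0$. The same bound holds if the last
argument of $G$ is set to zero. The line has height of order $V^2T^2$, so the
relative error is $O(T^{-1/2})$.

\section{Intensity dependence of the shift}\label{sec:shift}

Equations (\ref{resultA}), (\ref{resultB1}) and (\ref{resultB2}) show that, in
both regimes, the nonlinear counterpart of $R_{QH}$ is
\begin{equation}\label{RNL}
R_\star(\mathbf q,\omega)=\frac{T}{2\pi}\big\langle s\,G(1;y,\Lambda,\vartheta)\big\rangle .
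\end{equation}
The shifts in this section are those of this limiting spectrum. First moments
are principal values, as they must already be in linear theory. We show in the
Appendix that, at $\tau=1$,
\begin{equation}\label{moments}
\int G\,dy=2\pi+O(\vartheta+\Lambda^2),\qquad
\int yG\,dy=-\frac{\pi\Lambda}{3}\left[1+O(\vartheta+\Lambda^2)\right],
\end{equation}
and that the maximum of $G$ lies at
$y=-\frac3{10}\Lambda[1+O(\vartheta+\Lambda^2)]$. There are two consequences.

\begin{itemize}
\item[i)] For a uniform gas let $p_0=sV^2T^2/4$ be the peak scattered fraction
of linear theory, so that $\Lambda/T=\kappa p_0$. To leading order in the
intensity, the centroid and the maximum of the line are at
\begin{equation}
\omega_{\rm mean}=\epsilon-\tfrac16\kappa p_0,\qquad
\omega_{\rm max}=\epsilon-\tfrac3{10}\kappa p_0 .
\end{equation}
Since $\epsilon-\omega_q=2ns/(1+s)$, the fractional reduction of the mean shift is
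\begin{equation}
\frac{\epsilon-\omega_{\rm mean}}{\epsilon-\omega_q}=\frac{(3+s^2)(1+s)}{24s}\,p_0 .
\end{equation}
This increases monotonically as $q$ decreases, and it tends to $p_0/3$ at large
$q$. BBG observed the corresponding trends in their simulations. At large $q$
and $p_0=0.1$, the maximum moves by about 6\% of the meanfield shift.

\item[ii)] For a trapped gas in the free particle regime, $\vartheta$ does not
depend on $n$, and $\Lambda=nV^2T^3/2$. The area of each local line is therefore
independent of $n$ up to relative order $V^4$. For any density distribution, at
fixed $T$,
\begin{equation}
\omega_{\rm mean}-\omega_q=\langle n\rangle\left(1-\frac{V^2T^2}{12}\right)+O(V^4).
\end{equation}
For a Thomas-Fermi condensate the prefactor is the usual $4\mu/7$.
\end{itemize}

\section{Long time excitation: saturation}\label{sec:long}

We now take the ground state of a three-dimensional harmonic trap whose largest
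frequency is $\omega_T\ll1$, and a pulse of the kind treated in section
\ref{sec:nf}.

\subsection{Thomas-Fermi density}

Let $n_{TF}=(1-V_T)_+$, let $\mathcal V$ be the volume of its support, and put
$\sigma_T=\omega_T\sqrt{\ln(1/\omega_T)}$. Apart from a constant, the functional
minimized by $\psi_0$ is
\begin{equation}
\int d\mathbf r\left[|\nabla\psi|^2+\tfrac12(|\psi|^2-n_{TF})^2+(V_T-1)_+|\psi|^2\right].
\end{equation}
We insert the trial function $\min(n_{TF}^{1/2},\,\omega_T^{-1/3}n_{TF})$ and
use $|\nabla n_{TF}|\le\omega_T$. This bounds the minimum by
$C\sigma_T^2\mathcal V$, the known scale of the boundary energy \cite{DPS}.
Using the Schwarz inequality where $V_T<2$, and the last term of the functional
elsewhere, we obtain
\begin{equation}
\int d\mathbf r\,\big||\psi_0|^2-n_{TF}\big|\le C\sigma_T\mathcal V,\qquad
\sigma\le C\sigma_T .
\end{equation}
The function $np(n)$ has Lipschitz constant at most $Ce^{CT}V$. In
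Eq.~(\ref{resultA}) we may therefore replace $\sigma$ by $\sigma_T$ and average
over the Thomas-Fermi distribution $\frac{15}4n\sqrt{1-n}$.

\subsection{Spectral response function}

We change the variable of integration from $n$ to $\omega'=\epsilon(n)$, for
which $d\omega'=s\,dn$. The distribution becomes the local density line shape
\begin{equation}
I_q(\omega')=\tfrac{15}{4}n\sqrt{1-n},\qquad n=\frac{\omega'^2-\omega_q^2}{2\omega_q},
\end{equation}
which is zero outside $0\le n\le1$. Substituting $s=\omega_q/\omega'$ and this
value of $n$ in Eq.~(\ref{params}) turns $\Lambda$ into the function
$\Lambda(\omega')$ of Eq.~(\ref{main}).

The error in Eq.~(\ref{resultB2}) integrates to $O(V^2T^{1/2})$, which
contributes $O(T^{-1/2})$ to $R$. Because $M\le2$, the constant in
Eq.~(\ref{resultA}) does not depend on $T$. Hence
\begin{equation}
R=\frac1{2\pi}\int dy\,I_q(\omega-y/T)\,G\big(1;y,\Lambda(\omega-y/T),0\big)
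+O\!\left(T^{-1/2}+e^{CT}\sigma_T/V\right).
\end{equation}
The function $I_q$ is H\"older continuous with exponent $1/2$, and $\Lambda$ is
Lipschitz on its support. By Eq.~(\ref{Gbounds}), evaluating both at $\omega$
changes the integral by at most $C\int dy\,(|y|/T)^{1/2}(1+|y|)^{-2}=O(T^{-1/2})$.
We define the \emph{saturation function}
\begin{equation}
\Phi(\Lambda)=\frac1{2\pi}\int_{-\infty}^\infty dy\,G(1;y,\Lambda,0).
\end{equation}

We have thus proved the following. For any $q>0$, $\lambda_0$ and $\omega_0$
there are constants $C$ and $T_0$ such that
\begin{equation}\label{resultC}
\boxed{\ \left|R(\mathbf q,\omega)-I_q(\omega)\,\Phi\big(\Lambda(\omega)\big)\right|
\le C\left(T^{-1/2}+e^{CT}\frac{\sigma_T}{V}\right)\ }
\end{equation}
whenever $T\ge T_0$, $V^2T^3\le\lambda_0$, $0\le\omega\le\omega_0$ and
$\omega_T\le1/C$. The product is taken to be zero where $I_q$ vanishes. At fixed
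$V^2T^3$, the right side tends to zero as $\omega_T\to0$ provided that
$T\to\infty$ with $T\le(2C)^{-1}\ln(1/\sigma_T)$. This is the limit meant in
Eq.~(\ref{main}).

\subsection{Behaviour of the saturation function}

We show in the Appendix that $\Phi$ is positive and that
\begin{equation}\label{Phi}
\Phi(\Lambda)=1-\frac{\Lambda^2}{560}+O(\Lambda^4),\qquad
\Phi(\Lambda)\le\frac{27}{4\pi}\left(\frac2\Lambda\right)^{1/3},\qquad
\lim_{\Lambda\to\infty}\Lambda^{1/3}\Phi(\Lambda)=\Phi_\infty>0 .
\end{equation}
These properties have the following consequences.

\begin{itemize}
\item[i)] A small scattered fraction does not guarantee linear response. In the
limit (\ref{main}), $\mathcal P=O(T^{-2})$ tends to zero, yet $R/I_q$ can be
made as small as we wish by choosing $V^2T^3$ large. The parameter that controls
linearity is $\Lambda$. At the top of the free particle line, $\Lambda$ is about
$0.15\,(\mu T)^2$ times the scattered fraction predicted by linear theory.

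The reason is that only the atoms in a thin shell of density are resonant, and
the shift $\kappa|a|^2$ detunes them long before the condensate is depleted.
Particle trapping ends Landau damping in a plasma in a similar way \cite{ONeil}.

\item[ii)] For large $V^2T^3$ the scattered fraction is proportional to
$V^2T\Lambda^{-1/3}$. It grows as $V^{4/3}$ and no longer depends on the pulse
duration.

\item[iii)] Saturation is strongest at the high frequency side of the line,
because $\Lambda$ increases with $\omega$. For large $V^2T^3$, and then large
$q$, the limiting line is proportional to $n^{2/3}\sqrt{1-n}$ instead of
$n\sqrt{1-n}$. Its mean shift is $10\mu/19$ instead of $4\mu/7$. This reduction
needs no depletion at all.

\item[iv)] The expression for $\Lambda$ in Eq.~(\ref{main}) holds in any units,
and contains only $V$, $T$, $\omega$ and $\omega_q$. In the limit (\ref{main}),
$I_q=R/\Phi(\Lambda)$ can therefore be recovered from one saturated spectrum,
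with no prior knowledge of the density or the scattering length.
\end{itemize}

\section{Discussion}

We have extended the quasi-homogeneous theory of Bragg spectroscopy beyond
linear response and bounded its error. The reduction to a uniform gas holds for
any trap, stationary state and intensity, with an error controlled by the
momentum width. The uniform response is given by one elliptic line shape, both
for free particle excitations and for long pulses at any $q$. From it we
obtained the reduction of the shift with intensity, and the saturation law
(\ref{main}). That law relates the observable to the local density structure
factor. It does not resolve individual trap modes, and so is consistent with the
finding of BBG that $R$ and the exact structure factor differ in a trap.

Our results have three limitations. First, they concern the Gross-Pitaevskii
equation, and omit collisional halos and other quantum or thermal corrections.
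Second, Doppler broadening and the motion of the quasiparticles through the
cloud are bounded as errors and are not included in the line shape. Third, the
factor $e^{CT}$ restricts the proof of Eq.~(\ref{main}) to pulses for which
$\mu T$ grows at most logarithmically with $\mu/\omega_T$. We expect some
restriction on $T$ to be real, since in three dimensions a strongly occupied
quasiparticle mode can decay parametrically into others. We have not evaluated
the constants or compared the formulae with simulations, so their accuracy for a
given experiment remains to be tested. For a uniform gas with periodic
boundaries, Eq.~(\ref{hom}) is exact and the last two limitations do not arise.

\appendix
\section*{Properties of the line shape}

\subsubsection*{Bounds}

Equation (\ref{Gint}) gives $G\ge0$, $G\le\tau^2$ and $G(y+\Lambda G/2)^2\le4$.
For $\tau\le1$ and $|y|\ge|\Lambda|$ these imply $G\le16/y^2$, which proves the
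first bound in Eq.~(\ref{Gbounds}).

A derivative $g$ of $G$ with respect to $\vartheta$ or $\Lambda$ obeys
\begin{equation}
g''+\Gamma g=-\left(3y\Lambda G+\tfrac32\Lambda^2G^2\right)g+f,\qquad g(0)=g'(0)=0,
\end{equation}
with $f=-G$ or $f=-\frac32yG^2-\Lambda G^3$ respectively. The coefficient of $g$
on the right is bounded. The Green function $\sin(\sqrt\Gamma\tau)/\sqrt\Gamma$
is at most $C/(1+|y|)$. Gronwall's inequality now gives the other two bounds.

Further differentiation shows in the same way that every higher derivative which
includes $\partial_\Lambda$ is $O((1+|y|)^{-4})$. We may therefore integrate
Taylor expansions over $y$, with weight $1$ or $y$. The symmetry
$G(\tau;-y,-\Lambda,\vartheta)=G(\tau;y,\Lambda,\vartheta)$ makes the first of
these integrals even in $\Lambda$ and the second odd. Finally, $G(1)$ is
analytic in $y$ and not identically zero, so $\Phi>0$.

\subsubsection*{Small $\Lambda$}

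We set $\vartheta=0$ and use a classical device of Stieltjes and Rogers. Let
$\hat G_k(\zeta)$ be the Laplace transform of $G^k$ in $\tau$, with
$\hat G_0=1/\zeta$, and let $D_k=\zeta^2+k^2y^2$. Evaluating $(G^k)''$ from
Eqs.~(\ref{Geq}) and (\ref{Gint}) gives
\begin{equation}
D_k\hat G_k=2k(2k-1)\hat G_{k-1}-k\left(k+\tfrac12\right)y\Lambda\hat G_{k+1}
-\tfrac14k(k+1)\Lambda^2\hat G_{k+2}.
\end{equation}
Solving order by order in $\Lambda$, we find
\begin{equation}
\zeta\hat G_1=\frac2{D_1}-\frac{36y\Lambda}{D_1^2D_2}
+\Lambda^2\left[\frac{648y^2}{D_1^3D_2^2}+\frac{5400y^2}{D_1^2D_2^2D_3}
-\frac{360}{D_1^2D_2D_3}\right]+\cdots
\end{equation}
The integrals over $y$ are done by partial fractions. The first term gives
$2\pi/\zeta$. The second, with weight $y$, gives $-2\pi\Lambda/\zeta^3$. The
bracket gives $(9+\frac{139}4-\frac{247}4)\pi/\zeta^7=-18\pi/\zeta^7$. Inverting
the transform,
\begin{equation}
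\int G\,dy=2\pi\tau-\frac{18\pi}{7!}\Lambda^2\tau^7+\cdots,\qquad
\int yG\,dy=-\frac{\pi}{3}\Lambda\tau^3+\cdots
\end{equation}
With the bounds above, this proves Eq.~(\ref{moments}) and the first part of
Eq.~(\ref{Phi}).

Expanding the same transform in $y$ gives $G(1)=1-y^2/12-y\Lambda/20+\cdots$.
For $\Lambda=\vartheta=0$ the maximum at $y=0$ is unique and nondegenerate. The
implicit function theorem then gives the position quoted in section
\ref{sec:shift}.

\subsubsection*{Large $\Lambda$}

Again $\vartheta=0$. We put $\ell=(\Lambda/2)^{1/3}$, $y=\ell\xi$ and
$G=\ell^{-2}x(\ell\tau;\xi)$. Then
\begin{equation}
x'^2=4x-x^2(\xi+x)^2,\qquad \Phi=\frac1{2\pi\ell}\int d\xi\,x(\ell;\xi).
\end{equation}
For $\xi\ne-3$, $x$ oscillates periodically between $0$ and the first positive
root $x_m(\xi)$ of $x(\xi+x)^2=4$. For $\xi<-3$ this root lies on the branch
$\xi=-x-2/\sqrt x$ with $x<1$. For $\xi>-3$ it lies on the branch
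$\xi=-x+2/\sqrt x$ with $x<4$. Hence
\begin{equation}
\int x_m\,d\xi=\int_0^1\left(x+\frac2{\sqrt x}-3\right)dx
+\int_0^4\left(3-x+\frac2{\sqrt x}\right)dx=\frac{27}2,
\end{equation}
which gives the upper bound in Eq.~(\ref{Phi}).

The period is analytic in $\xi$ on each side of $\xi=-3$. It tends to zero as
$|\xi|\to\infty$, so its critical points are isolated. On a compact interval
that avoids these points and $\xi=-3$, we use the inverse period as the variable
of integration. As $\ell\to\infty$, the Riemann-Lebesgue lemma then replaces
$x(\ell;\xi)$ by its time average $x_{\rm av}(\xi)$. The contribution of the
remaining values of $\xi$ can be made arbitrarily small, since $x\le x_m$ and
$x_m$ is integrable. This proves the last part of Eq.~(\ref{Phi}), with
\begin{equation}
\Phi_\infty=\frac{2^{1/3}}{2\pi}\int x_{\rm av}(\xi)\,d\xi .
\end{equation}

\end{document}
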